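# Exponential multistability of a phase locked exciton-polariton condensate in a square trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single nonresonantly pumped polariton condensate can have exponentially many stable steady states. We study the driven-dissipative nonlinear Schrödinger equation in a square well, where four coexisting states have been found numerically. For every $M\ge2$ we construct a positive pump that brings $M$ linear modes above threshold and supports exactly $2^{M-1}$ stable steady states. All other steady states are linearly unstable. The result holds for the full field equation and for any material parameters, with a shallow pump pattern close to threshold. In the shallow limit, symmetric initial noise selects the states with equal probability. Every map of the set of states into itself can be carried out by a nonresonant pulse that does not depend on the input state.

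## I. Introduction

Exciton-polaritons are mixed light-matter excitations of a semiconductor microcavity. They condense when pumping overcomes their radiative decay, and their excitonic component makes the condensate strongly nonlinear [1]. One pump can therefore sustain several stable states. Under resonant driving this has led to bistable devices and fast optical memories [2,3].

Nonresonant driving needs no phase reference, but the memory must then come from competition between condensate modes. Bistability of this kind was predicted in one-dimensional traps [4]. Tan, Sigurdsson and Liew [5] simulated a square trap and found four coexisting steady states, one in each parity class. They also found a bifurcation into two equally likely states, and pulses that switch between states. They proposed AND gates and quaternary logic as further goals.

Later simulations produced six coexisting vortices [6], multistable ring currents [7], and logic gates made from three coupled rings [8]. A variational study found one stable and two metastable states under a Gaussian pump [9]. Rigorous work has established ground states at weak pumping [10]. Correia and Figueira [11] obtained exponentially many stationary branches from a degenerate level of a rectangle. In their diffusive, uniformly pumped equation, however, the small branches from excited levels are all unstable.

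In this paper we show that the model and trap of Ref. [5] can support exactly $2^{M-1}$ stable steady states with $M$ modes above threshold. An array of separate bistable traps also has exponentially many configurations, but it needs one condensate for each bit. Here all bits are stored in one single-frequency condensate. To our knowledge, exponential multistability has not previously been obtained for a single nonresonantly pumped trap.

The mechanism is phase locking within a degenerate level. Variational pattern selection in a degenerate family is known from laser physics [12]. Few-mode gain competition [13], mode selection by pump shaping [14] and resonant averaging [15] are also established. We add two constructions. The first is a pump that selects any real subspace of a large family of degenerate modes and damps all the remaining modes. The second is a subspace on which saturation locks $M-1$ relative phases independently to $\pm\pi/2$.

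We then extend the twofold bifurcation of Ref. [5] to a $2^{M-1}$-fold one. Finally, we show that pulses can apply any logical operation to the stored bits. That part uses the closure and convexification methods of geometric control [16]. Related problems for ensembles of points are treated in Ref. [17].

## II. Phase locking in a selected set of modes

The condensate obeys [5,18]

$$
i\hbar\,\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m_{\rm p}}+(g+i)P-\frac{i\hbar\Gamma}{2}+(\alpha-iR)|\psi|^2\Big]\psi, \tag{1}
$$

with $\psi=0$ on the boundary of a square of side $L$. The mass $m_{\rm p}$, decay rate $\Gamma$ and saturation $R$ are positive. The interaction $\alpha$ and blueshift coefficient $g$ are any real numbers. All of them are fixed, and only the pump $P$ is designed.

With $E_0=\hbar^2\pi^2/(2m_{\rm p}L^2)$, we take

$$
P=\hbar\Gamma/2+E_0(\epsilon^2p+\epsilon^3h). \tag{2}
$$

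Lengths are measured in $L/\pi$ and times in $\hbar/E_0$. The profiles $p$ and $h$ are real *cosine polynomials*, that is, finite combinations of $\cos kx\cos ly$ with integer $k,l$. The pump is strictly positive for small $\epsilon$.

We remove the uniform blueshift and write $\psi=(\epsilon^3E_0/R)^{1/2}u$. On $(0,\pi)^2$ this gives

$$
\partial_tu=i\nabla^2u+\epsilon^2\zeta pu+\epsilon^3\big(\zeta hu-\eta|u|^2u\big), \tag{3}
$$

where $\zeta=1-ig$, $\eta=1+i\beta$ and $\beta=\alpha/R$.

Let $\langle\cdot\rangle$ be the spatial mean, $(u,v)=\langle\bar uv\rangle$ and $\|u\|_r=\langle|u|^r\rangle^{1/r}$. Fields belong to $\mathcal H=H^2\cap H^1_0$, with norm $\|u\|=\|\nabla^2u\|_2$. Multiplication by a cosine polynomial is bounded on $\mathcal H$, and the cubic term is smooth. Equation (3) therefore has a smooth local solution map $S_t$. The letters $c,C$ denote positive constants independent of $\epsilon$.

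A *steady state* is a solution $e^{-i\mu t}u_0$ with real $\mu$, counted up to a constant phase. It is *stable* if the distance of nearby solutions to the circle $\{e^{i\theta}u_0\}$ is at most their initial distance times an exponentially decaying factor. It is *linearly unstable* if its linearization has an exponentially growing solution.

The box modes are $\phi_{mn}=2\sin mx\sin ny$, with levels $\lambda=m^2+n^2$ and level projectors $\Pi_\lambda$. The free evolution $U_t=e^{it\nabla^2}$ has period $2\pi$.

Four plane wave vectors of equal length and zero sum form two opposite pairs, as in Zygmund's argument [19]. The overlap of four modes of one level therefore vanishes unless the modes coincide in pairs. Distinct modes of a level differ in both indices, so $\langle\phi_j^2\phi_k^2\rangle=1$ for $j\ne k$, while $\langle\phi_j^4\rangle=9/4$. For $u=\sum b_j\phi_j$ within one level,

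$$
\langle|u|^4\rangle=2\Big(\sum|b_j|^2\Big)^2+\Big|\sum b_j^2\Big|^2-\frac34\sum|b_j|^4 . \tag{4}
$$

### A. Selecting the modes

The resonant part of a profile $f$ is the bounded operator

$$
[f]=\frac1{2\pi}\int_0^{2\pi}U_{-t}fU_t\,dt=\sum_\lambda\Pi_\lambda f\,\Pi_\lambda .
$$

Let $\mathcal R$ be a finite-dimensional complex space spanned by eigenfunctions. We say that $p$ *selects* $\mathcal R$ if $[p]\mathcal R=0$ and $[p]\le-c$ on $\mathcal R^\perp$.

For finite sets $X,Y$ of positive integers, put

$$
p_{XY}=-2-2\sum_{m\in X}\cos2mx-2\sum_{n\in Y}\cos2ny . \tag{5}
$$

Then $[p_{XY}]\phi_{mn}=(1_X(m)+1_Y(n)-2)\phi_{mn}$, where $1_X$ is the indicator of $X$. This profile selects the span of the modes in $X\times Y$. We need a much finer selection.

**Lemma 1.** For every $N\ge3$ there are distinct box modes $\phi_1,\dots,\phi_N$ on one level $\lambda$, with $\log\lambda=O(\log N\log\log N)$, that have the following property. Let $\mathcal R$ be spanned by any real combinations of these modes, and let $\phi_\star$ have indices $(m_\star,n_\star)=(4\lambda,64\lambda^2)$. Then both $\mathcal R$ and $\mathcal R\oplus\mathbb C\phi_\star$ are selected by cosine polynomials with wave numbers $O(\lambda^2)$.

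*Proof.* We first choose indices $(m_j,n_j)$ such that

$$
m_i(m_i\pm m_j)+n_k(n_k\pm n_l)\ne0 \tag{6}
$$

for all labels and independent signs, except when $i=j$, $k=l$ and both signs are negative.

None of these expressions vanishes identically as the points move on the circle $m^2+n^2=\lambda$. If the first bracket is not identically zero, place all points at $(\pm\sqrt\lambda,0)$, with signs that make it nonzero. Otherwise use $(0,\pm\sqrt\lambda)$.

Parametrize each point by $\sqrt\lambda\,(1-\xi^2,2\xi)/(1+\xi^2)$ and clear denominators. The product of the at most $4N^4$ expressions becomes a nonzero polynomial of degree at most $16N^4$ in each variable. Such a polynomial cannot vanish on a whole grid with more than $16N^4$ values per variable.

Take $\lambda$ to be the product of the first $k_0$ primes congruent to $1$ modulo $4$. Its circle has $2^{k_0}$ lattice points in the open positive quadrant. We can therefore satisfy (6) with the least $k_0$ for which $2^{k_0}>16N^4$. The prime number theorem for progressions gives $\log\lambda=O(k_0\log k_0)$. Condition (6) also makes the points distinct.

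Let $X=\{m_1,\dots,m_N,m_\star\}$ and $Y=\{n_1,\dots,n_N,n_\star\}$. Condition (6) extends to the label $\star$, for two reasons:

- A nonzero second term containing $n_\star$ has modulus at least $64\lambda^2-\sqrt\lambda$, whereas the first term has modulus at most $32\lambda^2$.
- Any other second term has modulus below $2\lambda$, whereas a nonzero first term containing $m_\star$ has modulus at least $4\lambda-\sqrt\lambda$.

Now put $\chi_{mn}=4\cos2mx\cos2ny$. We have

$$
\chi_{mn}\phi_{m'n'}=\sum_{\pm,\pm}\phi_{m'\pm2m,\;n'\pm2n},
$$

and a term stays on its level exactly when $m(m\pm m')+n(n\pm n')=0$. Hence

$$
[\chi_{mn}]\phi_{m'n'}=\delta_{mm'}\delta_{nn'}\phi_{mn}
\qquad(m,m'\in X;\ n,n'\in Y). \tag{7}
$$

We write $\chi_\star=\chi_{m_\star n_\star}$.

For a real symmetric $N\times N$ matrix $B$, define

$$
f_B=\sum_{j<k}B_{jk}\phi_j\phi_k+\frac45\sum_jB_{jj}(\phi_j^2-1). \tag{8}
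$$

By the pairing rule above (4), $[f_B]$ preserves the span of the $\phi_j$ and acts there as $B$. Each wave vector $(k,l)$ of $f_B$ satisfies $0<k^2+l^2\le4\lambda$. It cannot solve $2m_\star k+2n_\star l+k^2+l^2=0$, so $[f_B]\phi_\star=0$.

A selection can be refined as follows. Suppose $p$ selects $\mathcal K$. Suppose also that $[f]$ annihilates $\mathcal K'\subset\mathcal K$ and is at most $-1$ on $\mathcal K\ominus\mathcal K'$. For $v_1\in\mathcal K\ominus\mathcal K'$ and $v_2\perp\mathcal K$, the quadratic form of $[p+\delta f]$ at $v_1+v_2$ is at most

$$
-\delta\|v_1\|_2^2+C\delta\|v_1\|_2\|v_2\|_2-(c-C\delta)\|v_2\|_2^2 .
$$

This is negative definite for small $\delta>0$, so $p+\delta f$ selects $\mathcal K'$.

Start from (5) and refine three times.

1. Take $f=-\sum\chi_{mn}$, summed over the points of $X\times Y$ other than the $(m_j,n_j)$ and $(m_\star,n_\star)$. This leaves the span of $\phi_1,\dots,\phi_N,\phi_\star$.
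2. Take $f=-f_B$, where $B$ projects onto the complement of $\mathcal R$ in the span of the $\phi_j$. This leaves $\mathcal R\oplus\mathbb C\phi_\star$.
3. Take $f=-\chi_\star$. This leaves $\mathcal R$. ∎

### B. Amplitude equations

Let $p$ select $\mathcal R$, with orthogonal projector $\Pi$, and write $|z|=\|z\|_2$ on $\mathcal R$. We allow the coefficients of $h$ to be smooth $2\pi$-periodic functions of $t$. We also allow $h$ to be switched at finitely many values of the slow time $\tau=\epsilon^3t$. Define the gain matrix and the saturation functional by

$$
G=\frac1{2\pi}\int_0^{2\pi}U_{-t}\Pi hU_t\,dt,\qquad
Q(z)=\frac1{2\pi}\int_0^{2\pi}\langle|U_tz|^4\rangle\,dt .
$$

The amplitude equation on $\mathcal R$ is

$$
\frac{dz}{d\tau}=\zeta Gz-\eta F(z),\qquad F=\frac12\frac{\partial Q}{\partial\bar z}. \tag{9}
$$

Its solution map $\Phi_\tau$ exists for all $\tau\ge0$, because $(z,F)=Q\ge0$.

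**Lemma 2.** Fix $T$ and a bounded set of initial fields $u_0$. For small $\epsilon$, the solution of (3) exists for $0\le t\le T\epsilon^{-3}$, and

$$
\|S_tu_0-U_t\Phi_{\epsilon^3t}(\Pi u_0)\|\le C\big(\epsilon+e^{-c\epsilon^2t}\big). \tag{10}
$$

The same bound holds, in operator norm, for the derivatives with respect to $u_0$.

*Proof.* Let $W_t$ be the propagator of $i\nabla^2+\epsilon^2\zeta p$. The Dyson series gives

$$
W_{2\pi}=\exp(2\pi\epsilon^2\zeta[p])+O(\epsilon^4).
$$

The exponential has norm at most one on $\mathcal H$, since $[p]\le0$ commutes with $\nabla^2$ and $\operatorname{Re}\zeta=1$. Over $O(\epsilon^{-3})$ periods the errors accumulate to $O(\epsilon)$. Within one period, $W_t=U_t+O(\epsilon^2)$. Therefore

$$
\|W_t-U_t\Pi\|\le e^{-c\epsilon^2t}+C\epsilon . \tag{11}
$$

Put $\mathcal N(u,t)=\zeta hu-\eta|u|^2u$ and

$$
v(t)=\Pi u_0+\epsilon^3\int_0^tU_{-t'}\Pi\,\mathcal N(u(t'),t')\,dt' .
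$$

Fix a ball of radius larger than $\|u_0\|+\sup_{\tau\le T}\|\Phi_\tau(\Pi u_0)\|+1$ for all the initial fields. While $u$ stays in this ball, Duhamel's formula and (11) give

$$
\|u-U_tv\|\le e^{-c\epsilon^2t}\|u_0\|+C\epsilon .
$$

It follows that

$$
\partial_tv=\epsilon^3U_{-t}\Pi\,\mathcal N(U_tv,t)+\epsilon^3O\big(\epsilon+e^{-c\epsilon^2t}\big).
$$

The last term integrates to $O(\epsilon)$. The rest is a finite-dimensional periodic equation whose average is (9). First-order periodic averaging [20] and Gronwall's inequality give $v=\Phi_{\epsilon^3t}(\Pi u_0)+O(\epsilon)$ on the whole interval. For small $\epsilon$ the solution thus never leaves the ball, and (10) follows.

Equation (3) and its variational equation together form a system of the same type on $\mathcal H\times\mathcal H$. The same argument gives the derivative bound. ∎

For $h=1$ we have $G=1$. Write $z=\sqrt I\,e^{i\theta}a$ with $|a|=1$, and choose $d\theta/d\tau=-g-\beta IQ(a)$. Equation (9) separates into

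$$
\frac{dI}{d\tau}=2I\,[1-IQ(a)],\qquad a'=-\eta\,[F(a)-Q(a)a], \tag{12}
$$

where the prime means $I^{-1}d/d\tau$. Since $Q(a)>0$, a positive intensity $I$ stays between two positive constants.

We regard the direction $a$ as a point of projective space, where $a'=-\frac\eta4\operatorname{grad}Q$. As $\operatorname{Re}\eta=1$,

$$
Q'=-\tfrac14|\operatorname{grad}Q|^2 . \tag{13}
$$

The equilibrium directions are the critical points of $Q$. At a nondegenerate minimum, the Hessian is a strict quadratic Lyapunov function for the linearized direction flow. The intensity relaxes to $1/Q$ with exponent $-2$. Such a minimum is therefore exponentially attracting for every $g$ and $\beta$.

### C. Steady states of the full equation

**Lemma 3.** The following statements hold for small $\epsilon$.

(a) Let $h$ be static. Suppose $z_0\ne0$ is an equilibrium of (9) modulo phase, and its linearization modulo phase has only eigenvalues with negative real part. Then (3) has a stable steady state $u_\epsilon\to z_0$. It attracts an $\epsilon$-independent neighborhood of $\{e^{i\theta}z_0\}$.

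(b) Let $h=1$. Suppose $Q$ has finitely many nondegenerate minima, and every other equilibrium direction is linearly unstable. Then every steady state of (3), except those obtained from these minima, is linearly unstable. Exactly $\dim\mathcal R$ linear modes are above threshold.

*Proof of (a).* Choose $t_\epsilon\in2\pi\mathbb N$ with $\epsilon^3t_\epsilon\to T$. Near $z_0$, fix the phase by requiring $(z_0,u)>0$. By Lemma 2, the phase-fixed map $S_{t_\epsilon}$ converges in $C^1$ to the phase-fixed map $\Phi_T\circ\Pi$.

For large $T$, the limit map has derivative of norm below $1/4$ at its fixed point $z_0$. For small $\epsilon$, the phase-fixed $S_{t_\epsilon}$ is then a contraction of a fixed small ball into itself. Let $u_\epsilon$ be its unique fixed point, so that $u_\epsilon\to z_0$.

The maps $S_t$ commute with one another and with phase rotations. For small $t$, the phase-fixed field $S_tu_\epsilon$ is thus a fixed point in the same ball. By uniqueness and the group property, $S_tu_\epsilon=e^{-i\mu t}u_\epsilon$. The contraction, together with the derivative bound of Lemma 2 at intermediate times, proves stability and attraction.

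*Proof of (b).* We first show that all steady states are bounded uniformly in $\epsilon$. A nonzero steady state satisfies

$$
(\mu+\nabla^2)u=f,\qquad f=i\zeta(\epsilon^2p+\epsilon^3)u-i\epsilon^3\eta|u|^2u,
$$

and the gain balance

$$
\epsilon\|u\|_4^4=\langle p|u|^2\rangle+\epsilon\|u\|_2^2 . \tag{14}
$$

Hence $\epsilon\|u\|_4^4\le C\|u\|_2^2$. Since $\|u\|_2\le\|u\|_4$, also $\epsilon\|u\|_4^2\le C$. These bounds give $\epsilon\|u\|_4^3\le C\|u\|_2$, so $\|f\|_{4/3}\le C\epsilon^2\|u\|_2$.

Equation (4) gives $\|v\|_4^4\le3\|v\|_2^4$ on every level. By duality, $\|\Pi_\lambda f\|_2\le3^{1/4}\|f\|_{4/3}$. Let $\lambda_0$ be an integer nearest to $\mu$, with $\Pi_{\lambda_0}=0$ if it is not a level. Then

$$
\|u-\Pi_{\lambda_0}u\|_2^2=\sum_{\lambda\ne\lambda_0}\frac{\|\Pi_\lambda f\|_2^2}{(\mu-\lambda)^2}\le C\epsilon^4\|u\|_2^2 .
$$

Inserting this in (14) and using the selection property yields

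$$
\epsilon\|u\|_4^4+c\|(1-\Pi)\Pi_{\lambda_0}u\|_2^2\le2\epsilon\|u\|_2^2 .
$$

Thus $\|u\|_4^2\le2$. Moreover, $\lambda_0$ must be one of the finitely many levels in $\mathcal R$, so $\mu$ is bounded. Pairing the stationary equation with $u$ now bounds $\|\nabla u\|_2$. The Sobolev inequality bounds $\|u\|_6$, and the equation then bounds $\|u\|$.

Suppose that, along a sequence $\epsilon\to0$, there are additional steady states that are not linearly unstable. Pass to a subsequence with $\Pi u\to z$. Apply (10) at times $t\in2\pi\mathbb N$ with $\epsilon^3t\to\tau>0$. This shows that $u\to z$ in $\mathcal H$, and that $\Phi_\tau z$ equals $z$ up to phase for every $\tau$.

The limit $z$ cannot correspond to one of the minima, by the uniqueness in (a). So either $z=0$ or its direction is linearly unstable. Along a further subsequence, $e^{i\mu t}DS_t(u)$ converges in norm to $e^{i\theta}D\Phi_\tau(z)\Pi$, where $e^{i\theta}\Phi_\tau z=z$. This finite-rank operator has an eigenvalue outside the unit circle. Such an eigenvalue persists under small perturbations in norm, which is a contradiction.

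Finally, $DS_t(0)\to e^{\zeta\tau}\Pi$ at these times. Exactly $\dim\mathcal R$ of its eigenvalues, counted with multiplicity, lie outside the unit circle. The rest of its spectrum tends to zero. ∎

## III. Results

### A. Multistability

A simple example already gives any number of states. Take $h=1$ and the profile (5) with $X=\{1\}$ and $Y=\{1,\dots,M\}$. In one dimension, conservation of wave number and energy forces the incoming and outgoing modes to coincide in pairs. Since $\langle\phi_{1j}^2\phi_{1k}^2\rangle=3/2$ for $j\ne k$, we get $Q(a)=3-\frac34\sum|a_j|^4$.

The $M$ pure modes are nondegenerate minima. Any other equilibrium has two occupied modes, and it is linearly unstable because

$$
(\log|a_j/a_k|)'=\tfrac34\big(|a_j|^2-|a_k|^2\big).
$$

By Lemma 3, this pump supports exactly $M$ stable steady states. Phase locking gives exponentially more.

**Theorem 1.** For every $M\ge2$ there is a cosine polynomial $p$ with the following property. For any fixed material parameters and all sufficiently small $\epsilon>0$, the pump (2) with $h=1$ is positive and has exactly $M$ linear modes above threshold. Equation (1) then has exactly $2^{M-1}$ stable steady states, and every other steady state is linearly unstable. As $M\to\infty$, the wave numbers of $p$ are at most $M^{O(\log\log M)}$.

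*Proof.* Set $K=M-1$. There is a list of $d=O(M^2)$ vectors $s^{(1)},\dots,s^{(d)}\in\{\pm1\}^M$ such that, in a uniformly chosen vector, any four or fewer coordinates are independent fair signs [21]. For $a=(a_0,\dots,a_K)\in\mathbb C^M$, put $w=\sum_{j=0}^Ka_j^2$. Expanding the fourth power gives

$$
\frac1d\sum_{k=1}^d|s^{(k)}\!\cdot a|^4=2|a|^4+|w|^2-2\sum_{j=0}^K|a_j|^4 . \tag{15}
$$

Apply Lemma 1 with $N=d+2K+1$. Let $\rho=(1+\sqrt{2/d})^{-1}$, so that $(1-\rho)^2=2\rho^2/d$. Define $\mathcal R$ by assigning the following amplitudes $b$ to the $N$ modes:

- $d$ modes carry $\sqrt{\rho/d}\;s^{(k)}\!\cdot a$, for $k=1,\dots,d$;
- one mode carries $\sqrt{1-\rho}\;a_0$;
- for each $j\ge1$, two modes carry $\sqrt{(1-\rho)/2}\;a_j$ each.

This linear map is an isometry with real coefficients. Hence $\dim\mathcal R=M$, $\sum|b|^2=|a|^2$ and $\sum b^2=w$. Equation (15) and the choice of $\rho$ give

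$$
\sum|b|^4=\frac{\rho^2}{d}\Big(2|a|^4+|w|^2-\sum_{j\ge1}|a_j|^4\Big).
$$

Let $p$ select $\mathcal R$. On $|a|=1$, Eq. (4) becomes

$$
Q=\kappa(2+\nu),\qquad \nu=|w|^2+\gamma\sum_{j\ge1}|a_j|^4, \tag{16}
$$

with $\kappa=1-3\rho^2/(4d)>0$ and $\gamma=(1-\kappa)/\kappa>0$. The last term has the opposite sign to that in (4), so saturation now favors occupying all the components. The function $\nu$ never vanishes, because $a_1=\dots=a_K=0$ implies $|w|=1$.

The direction flow (12) reads

$$
a_j'=\eta\kappa\big(\nu a_j-w\bar a_j-\gamma_j|a_j|^2a_j\big), \tag{17}
$$

where $\gamma_0=0$ and $\gamma_j=\gamma$ for $j\ge1$.

*Equilibria with an empty component.* If $a_j=0$, its perturbation obeys the closed equation $\delta a_j'=\eta\kappa(\nu\,\delta a_j-w\,\overline{\delta a_j})$. This real two-dimensional system has trace $2\kappa\nu>0$. The equilibrium is linearly unstable.

*Equilibria with no empty component.* Choose $a_0>0$. The equation for $j=0$ gives $w=\nu$. For $j\ge1$ we then have $\nu\bar a_j=(\nu-\gamma|a_j|^2)a_j$. Taking moduli forces $\gamma|a_j|^2=2\nu$, and hence $\bar a_j=-a_j$. Normalization leaves exactly the equilibria

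$$
a^\sigma=\frac{\big(\sqrt{\gamma+2K},\ i\sqrt2\,\sigma_1,\dots,i\sqrt2\,\sigma_K\big)}{\sqrt{\gamma+4K}},
\qquad\sigma\in\{\pm1\}^K. \tag{18}
$$

Near each of these points, $r_je^{i\theta_j}=-a_j^2/w$ for $j\ge1$ are smooth coordinates on projective space. In these coordinates,

$$
\nu=\frac{1+\gamma\sum r_j^2}{\big(|1+\sum r_je^{i\theta_j}|+\sum r_j\big)^2}
\ \ge\ \frac{1+\gamma\sum r_j^2}{(1+2\sum r_j)^2}
\ \ge\ \frac{\gamma}{\gamma+4K}.
$$

The first step is the triangle inequality, whose deficit is locally at least $c\sum\theta_j^2$. The second is the Cauchy–Schwarz inequality, whose deficit is locally at least $c\sum(r_j-2/\gamma)^2$. The points (18) have $\theta_j=0$ and $r_j=2/\gamma$, so they are nondegenerate minima.

Lemma 3 now gives the count. Lemma 1 with $N=O(M^2)$ gives the bound on wave numbers. ∎

The bound on wave numbers shows that the number of stable states grows faster than any power of the number of box modes that the pump can resolve.

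Exponential growth in $M$ is the fastest possible for states of the kind in Lemma 3(a), whatever the $M$-dimensional space and static gain. Each such state solves the $2M$ real cubic equations $\zeta Gz-\eta F(z)+i\mu z=0$ and one generic linear phase condition. The solution is nonsingular, because the zero eigenvalue due to the phase is algebraically simple. Bézout's theorem allows at most $9^M$ such solutions. We do not determine the best base.

### B. Bifurcation into equally likely states

Let $B$ project onto the $a_0$ direction, and take $h=q+(1-q)f_B$. Then $G=\operatorname{diag}(1,q,\dots,q)$, so $q$ is the relative gain of the other components. Equation (9) has the parent state $z=((3\kappa)^{-1/2},0,\dots,0)$. In its rotating frame, each empty component obeys

$$
\frac{d\,\delta z_j}{d\tau}=\Big[\zeta(q-1)+\frac\eta3\Big]\delta z_j-\frac\eta3\,\overline{\delta z_j}.
$$

The exponents are

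$$
q-\frac23\pm\sqrt{\frac{1+\beta^2}{9}-\Big[g(1-q)+\frac\beta3\Big]^2}. \tag{19}
$$

For $q<(2-|\eta|)/3$, Lemma 3(a) gives a stable parent state of the full equation. At $q=1$, all $K$ components are unstable with exponent $2/3$. For $g=0$, the amplitude equation loses stability exactly at $q=1/3$.

**Theorem 2.** Let the initial field $u_0$ be random, with a law independent of $\epsilon$. Suppose $\Pi u_0$ has a probability density invariant under each sign change $z_j\to-z_j$, $j\ge1$. Raise $q$ to $1$ in finitely many steps at fixed slow times. For each $\sigma$, the probability of converging to state $\sigma$ tends to $2^{1-M}$ as $\epsilon\to0$.

The hypothesis covers both the vacuum and the parent vector $z$, with added Gaussian noise that is isotropic in $\mathcal R$.

*Proof.* We first show that almost every trajectory of (17) tends to one of the points (18). By (13), its limit set is a connected set of equilibria.

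Only finitely many equilibria have $w\ne0$. To see this, choose the phase so that $w>0$. For $j\ge1$, Eq. (17) requires $a_j^2$ to be $0$ or $(\pm\nu-w)/\gamma$. If $a_0\ne0$, then $w=\nu$. If $a_0=0$, the relation $w=\sum a_j^2$ fixes $w/\nu$ for each choice of these alternatives. All the ratios $a_j^2/\nu$ thus take finitely many values.

The limit set is therefore a single such equilibrium, or else $w\to0$. In the second case, $a_0\ne0$ would eventually give

$$
(\log|a_0|)'\ge\kappa(\nu-|\eta||w|)\ge c,
$$

which contradicts $|a_0|\le1$. These trajectories lie in the null set $a_0=0$.

By the center-stable manifold theorem [22], the trajectories that remain near a linearly unstable equilibrium lie in a submanifold of positive codimension. The basin of such an equilibrium is contained in countably many preimages of this submanifold, so it is also null. This proves almost sure convergence to the points (18).

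During the steps in $q$, the solution map of (9) is a diffeomorphism onto its image and commutes with the sign changes. The distribution therefore keeps a symmetric density. The sign changes permute the states transitively, so each has probability $2^{-K}$ in the amplitude equation.

Fix a field $u_0$ whose amplitude trajectory tends to state $\sigma$. At a finite slow time, this trajectory enters the attracting neighborhood of Lemma 3(a). By Lemma 2, so does the full solution for all small $\epsilon$. Fatou's lemma bounds the lower limit of each probability by $2^{-K}$ from below. The $2^K$ probabilities sum to at most one, so each converges to $2^{-K}$. ∎

### C. Controlled transitions and logic

The signs in (18) form a string of $K$ bits. We now process this string without measuring it.

**Theorem 3.** Let $\Lambda:\{\pm1\}^K\to\{\pm1\}^K$ be any map. For all sufficiently small $\epsilon$, there is a change of the pump of Theorem 1, of finite duration and with $P>0$ throughout, that takes every state $\sigma$ into the basin of state $\Lambda(\sigma)$. The same pulse works for all $\sigma$ and all global phases.

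The proof moves the states one at a time. It makes one state bright and the others dim, so that saturation acts appreciably on that state alone.

*Proof.* During the pulse, use a profile that selects $\mathcal R'=\mathcal R\oplus\mathbb C\phi_\star$. Let $\Omega=m_\star^2+n_\star^2-\lambda$. We use real multiples of three kinds of control:

- $h=1$, which gives $G=1$;
- $h=\chi_\star$, which by (7) gives the projector $G_\star$ onto $\phi_\star$;
- $h=2\operatorname{Re}(e^{i\Omega t}\phi_\star v)$ with $v\in\mathcal R$, which gives $G_vz=(v,z)\phi_\star+(\phi_\star,z)v$.

The last formula uses $\langle\phi_\star^2\bar vz\rangle=(v,z)$ for $v,z\in\mathcal R$. This holds because the nonzero wave vectors of $\phi_\star^2$ are longer than all those of $\bar vz$.

Consider the solution maps of (9) produced by finite sequences of these controls, acting on $\mathcal R'$ modulo phase. Let $\mathcal C$ be their closure under uniform convergence on compact sets. It is closed under composition.

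*Step 1: linear maps.* Applying $G/\delta$ for a slow time $\delta\to0$ shows that $e^{\zeta G}\in\mathcal C$. Now

$$
G_\star G_{iv}-G_{iv}G_\star=-iG_v .
$$

The real Lie algebra generated by the matrices $\zeta G$ therefore contains both $\zeta G_v$ and $i\zeta^2G_v$. Their ratio $i\zeta=g+i$ is not real, so the algebra contains every complex multiple of $G_v$.

The combinations $G_v\pm iG_{iv}$ give all matrix units between $\phi_\star$ and $\mathcal R$. These generate $\mathfrak{sl}(M+1,\mathbb C)$. The control $G=1$ supplies arbitrary rescaling. Hence $\mathcal C$ contains every invertible linear map, up to phase.

*Step 2: dimming all directions but one.* Let $\Theta_\tau$ be the flow of (9) with $G=0$. For unitary $V$, the map $V^{-1}\Theta_\tau V$ belongs to $\mathcal C$. It is the flow with $Q$ replaced by $Q\circ V$.

The average of $Q\circ V$ over the unitary group is $Q_0|z|^4$ with $Q_0>0$. By Carathéodory's theorem, this average is a finite convex combination of such functions. The Lie–Trotter product formula then puts the flow of $dz/d\tau=-\eta Q_0|z|^2z$ in $\mathcal C$. At time $1/(2Q_0)$, this flow is $z\mapsto z/\sqrt{1+|z|^2}$ modulo phase.

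Conjugating by invertible linear maps and taking limits shows that

$$
C_A(z)=\frac{z}{\sqrt{1+|Az|^2}} \tag{20}
$$

belongs to $\mathcal C$ for every matrix $A$. Given $z_1\ne0$, take $A$ to be $\delta^{-1}$ times the projector onto $z_1^\perp$. Then $C_A$ fixes $z_1$. It multiplies any given vector not parallel to $z_1$ by a positive factor $O(\delta)$.

*Step 3: moving one vector.* By (16), $Q$ is not constant on the unit sphere. There are therefore a vector $v$ and a time $\tau>0$ such that $\Theta_\tau v$ is not parallel to $v$.

Let $z_1,\dots,z_J$ be pairwise nonparallel, and let the target $y$ be nonparallel to $z_1$. Choose an invertible $D$ with $Dz_1=v$ and $Dy=\Theta_\tau v$. The map

$$
D^{-1}\circ\Theta_\tau\circ D\circ C_A\in\mathcal C
$$

sends $z_1$ to $y$. Since $\Theta_\tau z=z+O(|z|^3)$, the other vectors remain nonzero, and the changes in their directions vanish as $\delta\to0$.

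*Step 4: assembling the pulse.* Let $\mathcal O_\sigma\subset\mathcal R'$ consist of the vectors whose projection onto $\mathcal R$ tends to state $\sigma$ under (12). This set is open, nonempty and invariant under nonzero complex rescaling.

The $2^K$ initial states are pairwise nonparallel. Apply Step 3 to each in turn, choosing a target in $\mathcal O_{\Lambda(\sigma)}$ that is parallel to none of the current vectors. At each stage, take $\delta$ so small that the vectors stay pairwise nonparallel and those already placed stay in their sets.

The resulting element of $\mathcal C$ sends every state into its prescribed open set. Some actual finite control sequence therefore does so too.

Apply Lemma 2 on $\mathcal R'$ during this sequence, with its duration rounded to a multiple of $2\pi$. Then restore the static pump and apply Lemma 2 on $\mathcal R$. For small $\epsilon$, every input reaches the attracting neighborhood of its target. The controls do not depend on $\epsilon$, so the pump (2) stays positive. ∎

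The map $\Lambda$ need not be invertible. Theorem 3 thus includes AND and NAND gates as well as reversible gates. Grouping the bits in pairs gives every quaternary gate. Both kinds of logic proposed in Ref. [5] are available within one trap.

### D. Blueshift, disorder and range of validity

The profile $p$ and the limiting patterns (18) do not depend on $g$ or $\alpha$. These parameters affect the frequencies, the transients and the required smallness of $\epsilon$, but not the number of states. In particular, the theorems cover $R/\alpha=0.3$, the value used in Ref. [5], with or without blueshift.

At fixed $\epsilon$, the contractions in Lemma 3(a) survive sufficiently small smooth changes of the pump or potential. All $2^{M-1}$ stable states therefore persist under sufficiently weak disorder.

Our results concern shallow patterns near threshold, and they do not cover the strong four-lobed pump simulated in Ref. [5]. We have not estimated how the admissible $\epsilon$, the disorder tolerance or the pulse duration depend on $M$. The exponential construction uses highly excited modes, and the pulses include modulation at a beat frequency. Equation (1) also omits reservoir dynamics, energy relaxation and continuous noise. We therefore make no claim that large $M$ is within experimental reach.

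## IV. Conclusions

A nonresonantly pumped condensate in a square trap can have exactly $2^{M-1}$ stable steady states with only $M$ modes above threshold. The pump selects a subspace of one degenerate level, and saturation locks $M-1$ phases independently. We proved the count and the stability for the full field equation.

The same construction gives a bifurcation from one parent into all of these states, with equal limiting probabilities. It also allows any logical operation on the stored bits to be performed by one nonresonant pulse.

It remains open to find the best base of the exponential, and to reach a comparable capacity with low-lying modes and strong pumping.
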